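\documentclass[fleqn,reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BR}{\mathbb R}
\newcommand{\BT}{\mathbb T}
\newcommand{\BM}{\mathbb M}
\newcommand{\CX}{\mathcal X}
\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\CS}{\mathcal S}
\newcommand{\CB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}[1]{\,\mathrm d#1}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\title[Companion laws as envelopes]{A note on companion laws as envelopes of
conservation laws}
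\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gwiazda, Mich\'alek and \'Swierczewska-Gwiazda proved that a weak solution of a
system of conservation laws satisfies its companion laws, such as the balance
of energy or entropy, once it has more than one third of a derivative in $L^3$.
They needed one argument for a convex state space and a further one for a
non-convex state space.

We derive both theorems from one short lemma. A companion law is the envelope of
a family of constant linear combinations of the equations. Evaluating this family
at the local mean of the solution gives a vector field whose divergence is
pointwise cubic in the local oscillation. The nonlinear limit passage and the
additional estimates for the non-convex case are no longer needed.

\noindent{\bf Keywords}: companion law, relative entropy flux, Onsager's
conjecture
\end{abstract}

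\maketitle

\section{Introduction}

Onsager predicted that a weak solution of the incompressible Euler system cannot
dissipate kinetic energy if it is H\"older continuous with an exponent above
$1/3$. Constantin, E and Titi \cite{CET} proved this, Duchon and Robert
\cite{DR} gave a local version, and Isett \cite{Isett} showed that the exponent
cannot be lowered. The positive statement was carried over to compressible flows
by Feireisl et al.\ \cite{FGSW}, and to arbitrary first order systems by
Gwiazda, Mich\'alek and \'Swierczewska-Gwiazda \cite{GMS}. This note simplifies
the proof of the last result.

Let $\CX$ be an open subset of $\BR^{k+1}$ or of $\BR\times\BT^k$, with
coordinates $X=(x_0,\dots,x_k)$, and let $\CO\subseteq\BR^n$ be open. For a given
flux $G\colon\CO\to\BM^{n\times(k+1)}$ we study the system
\begin{equation}\label{eq:law}
  \diver_X G(U)=0\quad\text{in }\CX ,
\end{equation}
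where the divergence acts on rows. A function
$Q\colon\CO\to\BM^{1\times(k+1)}$ is a \emph{companion} of $G$, with
\emph{multiplier} $\CB\colon\CO\to\BM^{1\times n}$, if
\begin{equation}\label{eq:comp}
  \partial_l Q(b)=\CB(b)\,\partial_l G(b)
  \quad\text{for all } b\in\CO,\ l=1,\dots,n .
\end{equation}
By the chain rule, $C^1$ solutions of \eqref{eq:law} satisfy the
\emph{companion law}
\begin{equation}\label{eq:claw}
  \diver_X Q(U)=0\quad\text{in }\CX .
\end{equation}

\begin{dfn}
A measurable $U\colon\CX\to\CO$ is a \emph{weak solution} of \eqref{eq:law} if
$G(U)\in L^1_{loc}(\CX)$ and \eqref{eq:law} holds in the sense of distributions.
Weak solutions of \eqref{eq:claw} are defined in the same way.
\end{dfn}

Let us recall the known proofs that \eqref{eq:claw} persists for weak solutions
above the exponent $1/3$. In \cite{GMS} one estimates the commutator
$[G(U)]_\eps-G([U]_\eps)$ in $L^{3/2}$, where $[\,\cdot\,]_\eps$ denotes
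mollification. One then tests the mollified system with $\psi\CB([U]_\eps)$,
bounds two error integrals, and passes to the limit in $Q([U]_\eps)$ by
Vitali's theorem. For convex $\CO$, Bardos et al.\ shortened this argument,
first for H\"older solutions \cite{BGSTW1} and then in a critical Besov--VMO
class \cite{BGSTW2}. The proof in \cite{BGSTW2} is the shortest one known to us.
D\k{e}biec \cite{Deb} adapted the scheme to fluxes of class $C^{1,\gamma}$. For
non-convex $\CO$ we know only the argument of \cite[Section 3.3]{GMS}. It
extends $G$, $\CB$ and $Q$ to $\BR^n$, which destroys \eqref{eq:comp}. This is
repaired by splitting $\CX$ into a good and a bad set and estimating three more
integrals.

We now state the two theorems of \cite{GMS}. The notation is explained in
Section~\ref{sec:not}.

\begin{thm}\label{thm:convex}
Let $G\in C^2(\CO)$ have a companion $Q$ with multiplier $\CB\in C^1(\CO)$, and
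let $U\in B^\alpha_{3,\infty}(\CX;\CO)$, $\alpha>\frac13$, be a weak solution of
\eqref{eq:law}. Assume that
\begin{equation}\label{eq:hyp}
  \CO\text{ is convex, and } D\CB \text{ and } D^2G \text{ are bounded on }\CO .
\end{equation}
Then $U$ is a weak solution of \eqref{eq:claw}.
\end{thm}

\begin{thm}\label{thm:compact}
Theorem \ref{thm:convex} remains true if \eqref{eq:hyp} is replaced by the
assumption that the essential range of $U$ is a compact subset of $\CO$.
\end{thm}

\begin{rem}
\leavevmode
\begin{itemize}
\item Theorem \ref{thm:convex} is slightly stronger than
\cite[Theorem 1.1]{GMS}, where $\CB$ is also assumed to be bounded and $Q$ to
have at most cubic growth. Unbounded multipliers were already allowed in
\cite{BGSTW2}.
\item The right-hand side of \eqref{eq:comp} is continuous, so $Q\in C^1(\CO)$.
\end{itemize}
\end{rem}

Our proof is based on the function
\begin{equation}\label{eq:F}
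  F(a,b)=Q(b)+\CB(b)\big(G(a)-G(b)\big).
\end{equation}
For a frozen state $b$ the field $F(U,b)$ is divergence free, because it is a
constant combination of the rows of $G(U)$ plus a constant. The companion flux is
the envelope of this family: $F(a,a)=Q(a)$ and $D_bF(a,a)=0$. We average
$F(U,b)$ over a small ball and let $b$ be the mean of $U$ over that ball.

This saves three steps.
\begin{itemize}
\item The equation for $[U]_\eps$, the $L^{3/2}$ commutator lemma and the two
error integrals are replaced by one pointwise inequality, \eqref{eq:key}.
\item No limit has to be taken inside a nonlinearity. Our field is compared with
$[Q(U)]_\eps$, using the same bound on $D_bF$, so equi-integrability plays no
role.
\item Multiplying $F$ by a cut-off function of $b$ keeps $F(U,b)$ exactly
divergence free. The non-convex case therefore needs no further estimate in
$\CX$.
\end{itemize}

The cancellation behind the exponent $1/3$ is not new. It is the one found in
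\cite{CET} and extended in \cite{FGSW}, and the Taylor expansion about the mean
appears in \cite{BGSTW1}. Thus, for Theorem \ref{thm:convex} alone, the gain
over \cite{BGSTW2} is a more economical use of the same cancellation. For
Theorem~\ref{thm:compact} a whole layer of the argument disappears. The other
ingredients also have a history. The difference $Q(a)-F(a,b)$ is the relative
entropy flux of Dafermos \cite{Daf} and DiPerna \cite{DiP}, and $\CB G-Q$ is
Godunov's potential \cite{God}. Freezing a state and then letting it vary is
Kru\v{z}kov's device \cite{Kru}. For related estimates in terms of local
oscillations see \cite{DLI}. For the Euler system, a splitting of the dissipation
into a small divergence and a cubic remainder is used in \cite{DDII}.

Section \ref{sec:not} collects the elementary facts about local means that we
need, and Section~\ref{sec:main} proves both theorems. Section \ref{sec:appl},
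which the proofs do not use, treats the critical exponent and gives an even
shorter argument when the multiplier is smoother.

\section{Notation and auxiliary estimates}\label{sec:not}

For a row-valued function $f(b)$, we write $Df$ or $D_bf$ for the matrix whose
$l$-th row is $\partial_l f$. We put $G'(b)z=\sum_l z_l\partial_lG(b)$ and
$D_XV=(\partial_{x_j}V_l)_{l,j}$, so that $\diver_X f(V)=Df(V):D_XV$. The open
$\delta$-neighbourhood of a set $\CK$ is $\CK^\delta$. Constants $C$ do not
depend on $\eps$, on the point $X$ or on the states $a,b$.

The space $B^\alpha_{3,\infty}(\CX)$ consists of all $U\in L^3(\CX)$ with
\begin{equation*}
  \|U(\cdot-Y)-U\|_{L^3(\CX\cap(\CX+Y))}\le C|Y|^\alpha
  \quad\text{for all }Y\in\BR^{k+1}.
\end{equation*}
Let $\eta\ge0$ be smooth, supported in the unit ball of $\BR^{k+1}$ and of
integral one. Put $\eta_\eps(Y)=\eps^{-k-1}\eta(Y/\eps)$ and
$[f]_\eps=f*\eta_\eps$. We work on a compact set $\CS\subset\CX$ and take $\eps$
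so small that $\CS^{2\eps}\subseteq\CX$. All integrals in $Y$ are over
$|Y|<\eps$. The local mean of $U$, the deviation from it, and the local
oscillation are
\begin{equation*}
  V=[U]_\eps,\qquad Z(X,Y)=U(X-Y)-V(X),\qquad
  \sigma=\Big(\eps^{-k-1}\int|Z|^3\de Y\Big)^{1/3}.
\end{equation*}
Since $\int\eta_\eps=1$ and $\int D\eta_\eps=0$, we have
\begin{equation}\label{eq:mean}
  \int Z\,\eta_\eps\de Y=0,\qquad D_XV=\int Z\otimes D\eta_\eps\de Y .
\end{equation}
If $U$ takes values in an open convex set, then so does $V$. Otherwise a
separating hyperplane would contradict the first identity in \eqref{eq:mean}.

As $\eta_\eps+\eps|D\eta_\eps|\le C\eps^{-k-1}$, H\"older's inequality gives
\begin{equation}\label{eq:osc}
  |D_XV|\le \frac{C\sigma}{\eps},\qquad
  \int|Z|^p\eta_\eps\de Y\le C\sigma^p\quad(p=2,3).
\end{equation}
Finally, $Z$ is the increment $U(X-Y)-U(X)$ minus its $\eta_\eps$-average.
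Hence, by Jensen's inequality and Fubini's theorem,
\begin{equation}\label{eq:besov}
  \int_\CS\sigma^3\de X
  \le C\eps^{-k-1}\int\!\!\int_\CS|U(X-Y)-U(X)|^3\de X\de Y
  \le C\eps^{3\alpha}.
\end{equation}

\section{The proof of the main results}\label{sec:main}

\subsection{The envelope lemma}

\begin{lem}\label{lem:env}
Let $U\in B^\alpha_{3,\infty}(\CX)$, $\alpha>\frac13$, be a weak solution of
\eqref{eq:law} with values in a set $\CK\subseteq\CO$, and let
$\CC\supseteq\CK$ be open and convex. Let
\begin{equation*}
  F(a,b)=\beta(b)G(a)+\gamma(b),\qquad a\in\CK,\ b\in\CC,
\end{equation*}
with row-valued $\beta,\gamma\in C^1(\CC)$. Suppose that there are linear maps
$L(b)$ such that, for all $a\in\CK$ and $b\in\CC$,
\begin{equation}\label{eq:H}
  |D_bF(a,b)-L(b)(a-b)|\le C|a-b|^2,\qquad |L(b)|\le C(1+|b|).
\end{equation}
Then $F(U,U)$ is locally integrable and divergence free in the sense of
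distributions.
\end{lem}

\begin{proof}
Fix a compact $\CS\subset\CX$ and consider the $C^1$ field
\begin{equation*}
  F_\eps(X)=\int F\big(U(X-Y),V(X)\big)\eta_\eps(Y)\de Y
  =\beta(V)[G(U)]_\eps+\gamma(V).
\end{equation*}
Since $\diver_X[G(U)]_\eps=0$, only the derivatives falling on $V$ contribute to
its divergence:
\begin{equation*}
  \diver_XF_\eps=\Big(\int D_bF(V+Z,V)\,\eta_\eps\de Y\Big):D_XV .
\end{equation*}
By \eqref{eq:H}, $D_bF(V+Z,V)=L(V)Z+O(|Z|^2)$, and $L(V)Z$ has mean zero. So
\eqref{eq:osc} yields
\begin{equation}\label{eq:key}
  |\diver_XF_\eps|\le C\sigma^3/\eps .
\end{equation}
By \eqref{eq:besov} and $3\alpha>1$, this tends to zero in $L^1(\CS)$.

It remains to see that $F_\eps\to F(U,U)$ in $L^1(\CS)$. Integrating
$D_bF(a,\cdot)$ along the segment from $a$ to $b$ and using \eqref{eq:H}, we get
\begin{equation*}
  |F(a,a)-F(a,b)|\le C(1+|b|+|a-b|)\,|a-b|^2 .
\end{equation*}
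With $b$ fixed, this shows that $F(U,U)\in L^1_{loc}(\CX)$. With $a=U(X-Y)$ and
$b=V(X)$, averaging in $Y$ gives
\begin{equation*}
  \big|[F(U,U)]_\eps-F_\eps\big|\le C(1+|V|+\sigma)\,\sigma^2 .
\end{equation*}
The right-hand side tends to zero in $L^1(\CS)$ by H\"older's inequality,
because $V$ is bounded in $L^3(\CS)$ and $\sigma\to0$ in $L^3(\CS)$. As
$[F(U,U)]_\eps\to F(U,U)$ in $L^1(\CS)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:convex}}\label{sub:convex}

Take $\CK=\CC=\CO$ and let $F$ be given by \eqref{eq:F}, that is, $\beta=\CB$
and $\gamma=Q-\CB G$. Then $F(a,a)=Q(a)$, and \eqref{eq:comp} gives
\begin{equation}\label{eq:DF}
  D_bF(a,b)=D\CB(b)\big(G(a)-G(b)\big).
\end{equation}
By \eqref{eq:hyp} and Taylor's formula, \eqref{eq:H} holds with
$L(b)z=D\CB(b)\,(G'(b)z)$. Lemma~\ref{lem:env} applies.\qed

\subsection{Proof of Theorem \ref{thm:compact}}

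Let $\CK$ be the essential range of $U$. After a change on a null set, $U$ takes
values in $\CK$. Choose $\delta>0$ and $\chi\in C_c^\infty(\CO)$ with $\chi=1$
on $\CK^\delta$. With $F$ and $L$ as in Subsection \ref{sub:convex}, we apply
Lemma~\ref{lem:env} on $\CC=\BR^n$ to $\chi(b)F(a,b)$ and $\chi(b)L(b)$,
extended by zero for $b\notin\CO$. Note that $\chi(a)F(a,a)=Q(a)$ on $\CK$, and
that $\chi L$ and $D_b(\chi F)$ are bounded for $a\in\CK$, $b\in\BR^n$.

We check the first inequality in \eqref{eq:H}. If $|a-b|\ge\delta$, its
left-hand side is at most $C(1+|a-b|)\le C|a-b|^2$. If $|a-b|<\delta$, the
segment from $a$ to $b$ lies in $\CK^\delta\subseteq\supp\chi$. There $\chi=1$
and $D\CB$, $D^2G$ are bounded, so \eqref{eq:DF} and Taylor's formula apply as
before.\qed

\section{Applications}\label{sec:appl}

The Besov regularity entered only through the last inequality in
\eqref{eq:besov}. Letting $\eps\to0$ along a suitable sequence, we obtain the
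critical result of \cite[Theorem 3.1]{BGSTW2} together with its non-convex
counterpart.

\begin{cor}
In Theorems \ref{thm:convex} and \ref{thm:compact} it suffices that
$U\in L^3_{loc}(\CX)$ and that, for every compact $\CS\subset\CX$,
\begin{equation*}
  \liminf_{\eps\to0}\ \eps^{-k-2}\int_{|Y|<\eps}\int_\CS
  |U(X-Y)-U(X)|^3\de X\de Y=0 .
\end{equation*}
\end{cor}

\subsection{Smoother multipliers}

If $\CB$ has one more derivative, the local mean can be avoided. Put
\begin{equation*}
  R(a,b)=Q(b)-Q(a)-\tfrac12\big(\CB(a)+\CB(b)\big)\big(G(b)-G(a)\big).
\end{equation*}
Expressions of this kind are familiar from weak shocks \cite{Lax} and from
entropy conservative schemes \cite{Tad}. The next identity adapts the argument of
Duchon and Robert \cite{DR} to general systems.

\begin{prop}\label{prop:two}
Let $G$, $Q$, $\CB$ be as in Theorem \ref{thm:compact}, and let $U$ be any weak
solution of \eqref{eq:law} with compact essential range $\CK\subset\CO$. Then,
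in the sense of distributions,
\begin{equation}\label{eq:two}
  \diver_XQ(U)=\lim_{\eps\to0}\int R\big(U(X),U(X-Y)\big)\cdot
  D\eta_\eps(Y)\de Y .
\end{equation}
If $\CB\in C^2(\CO)$, then $|R(a,b)|\le C|a-b|^3$ on $\CK\times\CK$.
\end{prop}

\begin{proof}
With $P=Q-\frac12\CB G$ we have
\begin{equation*}
  R(a,b)=P(b)-P(a)-\tfrac12\CB(a)G(b)+\tfrac12\CB(b)G(a).
\end{equation*}
In the integral in \eqref{eq:two}, the second term drops out because
$\int D\eta_\eps=0$, and the third because $\diver_X[G(U)]_\eps=0$. By
\eqref{eq:law}, the other two give the divergence of
$[P(U)]_\eps+\frac12[\CB(U)]_\eps G(U)$. This field tends to $Q(U)$ in
$L^1_{loc}$.

As $R$ is bounded on $\CK\times\CK$, the cubic bound has to be checked only for
small $h=b-a$. Put $p(t)=\CB(a+th)$ and $g(t)=G(a+th)$. By \eqref{eq:comp},
\begin{equation*}
  R(a,b)=\int_0^1\Big(p(t)-\frac{p(0)+p(1)}2\Big)g'(t)\de t .
\end{equation*}
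The bracket is $O(|h|)$, and its integral is $O(|h|^2)$ by the trapezoidal rule.
Since $g'(t)=g'(0)+O(|h|^2)$ and $g'(0)=O(|h|)$, the bound follows.
\end{proof}

For $\CB\in C^2$ and $U\in B^\alpha_{3,\infty}$, the integral in \eqref{eq:two}
is $O(\eps^{3\alpha-1})$ in $L^1_{loc}$, which proves
Theorem~\ref{thm:compact} again. This second argument does not give the theorems
at full strength. For $n=1$, $G(u)=(u,0,\dots,0)$ and the $C^1$ multiplier
$\CB(u)=|u|^{3/2}$, one finds $|R(0,h)|=\frac1{10}|h|^{5/2}$, which is not
cubic.

\subsection{Nonlinear elasticity}

The example that motivates Theorem \ref{thm:compact} in \cite{GMS} is
\begin{equation*}
  \partial_tA=\nabla_x\mathbf v,\qquad
  \partial_t\mathbf v=\diver_xW'(A),
\end{equation*}
where the stored energy $W$, with gradient $W'$, is of class $C^3$ on the
non-convex set of $k\times k$ matrices with positive determinant. Here
$U=(A,\mathbf v)$, $\CB=(W'(A),\mathbf v)$ and
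$Q=\big(\frac12|\mathbf v|^2+W(A),\,-\mathbf v^TW'(A)\big)$. For two states
$(A,\mathbf v)$ and $(\tilde A,\tilde{\mathbf v})$, the spatial components of
$R$ vanish by the discrete product rule, and the time component is
\begin{equation*}
  W(\tilde A)-W(A)-\tfrac12\big(W'(A)+W'(\tilde A)\big):(\tilde A-A).
\end{equation*}
On compact sets this is $O(|\tilde A-A|^3)$. By \eqref{eq:two}, a weak solution
with compact essential range in the state space conserves energy locally as soon
as $A\in B^\alpha_{3,\infty}(\CX)$ with $\alpha>\frac13$. No Besov regularity of
$\mathbf v$ has to be assumed.

\end{document}
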